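\documentclass{amsart}
\usepackage{amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\b}[1]{\mathbf{#1}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ii}{{\sqrt{-1}}}

\begin{document}

\title{Characteristic varieties of real line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the first characteristic variety of a real line
arrangement with points of bounded multiplicity, up to the
contributions of subarrangements of bounded size.  Every other
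component is the torus of a $3$-net.  In particular, the translated
tori and isolated points come from finitely many combinatorial types,
and the essential components of a large arrangement are determined by
its intersection lattice.  With no restriction on multiplicities, we
show that a positive-dimensional component for a real arrangement is
translated by a character of order at most three.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\A$ be an arrangement of lines in the complex projective plane
$\PP^2$, with complement $M=M(\A)$.  A rank one local system
$\LL_{\b{t}}$ on $M$ is given by its monodromies $t_L$ about the
lines, that is, by a point of the torus
$T(\A)=\{\b{t}\in(\C^*)^{\A}\mid\prod t_L=1\}$.  The first
characteristic variety of $\A$ is
\[
\Sigma_1(\A)=\{\b{t}\in T(\A)\mid H^1(M;\LL_{\b{t}})\ne0\}.
\]
It depends only on the fundamental group, so the case of hyperplane
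arrangements reduces to that of lines by taking a generic plane
section.  For a subarrangement $\B\subset\A$ we have
$\Sigma_1(\B)\subset\Sigma_1(\A)$, where $t_L=1$ for $L\notin\B$.

The components of $\Sigma_1(\A)$ are torsion-translated subtori
\cite{Ar,ACM}.  The \emph{order} of a component is the least order of
one of its points, and a component is \emph{essential} if it lies in
no subtorus $t_L=1$.  The components through $\b{1}$ are
combinatorial, and correspond to multinets \cite{FY,LY}.  The basic
example is a \emph{$3$-net} $\N$, a set of lines divided into three
non-empty classes so that any point on lines of two classes lies on
exactly one line of each class.  It contributes to $\Sigma_1(\A)$ the
two-dimensional torus $T_\N$ of characters which take constant values
$u,v,w$ on the classes, with $uvw=1$, and are trivial on all other
lines.

The remaining components are poorly understood.  Suciu \cite{Su} found
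real arrangements with translated tori of order two, and with isolated
points of order six.  He asked whether such components are
combinatorially determined, and which orders occur.  Cohen \cite{Co}
used deletion-restriction triples to show that, for complex
arrangements, every order occurs.  Denham and Suciu \cite{DS} extended
this construction to pointed multinets, and Liu and Xie \cite{LX} gave
a real example which does not arise in that way.  The question of
combinatorial determination is open, and no description of the
isolated points is known, see \cite[Problems 3.14, 3.15]{Su2}.  More
is known for the characters associated to the Milnor fiber.  Papadima
and Suciu \cite{PS2} treated arrangements with only double and triple
points, and Xie, Yu, and Zheng \cite{XYZ} recently showed that, unless
the lines are concurrent, such a character in $\Sigma_1(\A)$ has order
at most five.

Call $\A$ \emph{real} if each of its lines is defined over $\RR$.  Our
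main result says that, for real arrangements of bounded multiplicity,
everything not explained by nets is sporadic.

\begin{thm} \label{thm:main}
For each integer $m\ge3$ there is an integer $n_0(m)$ with the
following property.  If $\A$ is a real line arrangement with no point
on more than $m$ lines, then
\[
\Sigma_1(\A)=\bigcup_{\B\subset\A,\ |\B|\le n_0(m)}\Sigma_1(\B)
\ \cup\ \bigcup_{\N}T_\N,
\]
where $\N$ runs through the $3$-nets contained in $\A$.
\end{thm}

The theorem covers components of all dimensions, isolated points
included.  The nets cannot be omitted, since cosets of finite
subgroups of a real cubic are dual to arbitrarily large nets with only
double and triple points.

Without a bound on the multiplicities, we can still control the orders
of the positive-dimensional components.  In particular, Cohen's
theorem has no real analogue.

\begin{thm} \label{thm:order}
Let $\A$ be any real line arrangement.  Every positive-dimensional
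component of $\Sigma_1(\A)$ has order at most three.  If no point lies
on six or more lines, the order is at most two.
\end{thm}

These results do not settle the general problem.  We have no explicit
value for $n_0(m)$, we do not prove Theorem \ref{thm:main} for complex
arrangements, and we do not know whether order three occurs in Theorem
\ref{thm:order}.

Section \ref{sec:pencils} collects facts about pencils.  In Section
\ref{sec:minimal}, we delete lines for as long as the cohomology
survives, and show that each remaining line carries linearly many
multiple points.  In Section \ref{sec:cubics}, we deduce that the
remaining lines, if numerous, are all dual to points of one
irreducible cubic, and prove Theorem \ref{thm:main}.  This step rests
on a theorem on collinear triples from the recent preprint \cite{CT},
stated below as Theorem \ref{thm:triples}.  Theorem \ref{thm:order} is
proved in Section \ref{sec:tori}, by means of Klein's formula for real
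curves.  It does not depend on \cite{CT}.

\section{Pencils} \label{sec:pencils}

In this section and the next, arrangements need not be real.  Write
$\ell_L$ for a linear form defining the line $L$.

A \emph{pencil} on $\A$ is a surjective morphism
$f:M\to\PP^1\setminus\Theta$ with connected general fiber, where
$\Theta$ is a finite set with at least two elements.  We normalize so
that $0,\infty\in\Theta$ and $f=\prod\ell_L^{\lambda_L}$, with
$\lambda_L\in\Z$.  For $c\in\C^*$, let $F_c$ be the divisor of zeros
of $f-c$ in $\PP^2$.  If $c\notin\Theta$, let $\mu_c$ be the greatest
common divisor of the coefficients in $F_c$ of the components not in
$\A$.  The fiber is \emph{multiple} if $\mu_c\ge2$.  The quotient of
$\pi_1(M)$ by the image of the fundamental group of a general fiber is
the free product of a free group of rank $|\Theta|-1$ and the groups
$\Z/\mu_c$.  Let $T_f\subset T(\A)$ be the character group of this
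quotient.

\begin{thm}[\cite{Ar,ACM}, see {\cite[Thm.~3.8]{Su2}}]
\label{thm:structure}
The variety $\Sigma_1(\A)$ is the union of finitely many torsion
points and of the connected components of the groups $T_f$, the
identity component being omitted when $|\Theta|=2$.
\end{thm}

Call $c\in\C^*$ \emph{special} if $c\in\Theta$ or $\mu_c\ge2$.  In
either case, every component of $F_c$ with coefficient one is a line
of $\A$.  A \emph{base point} of $f$ is a point lying on a line with
$\lambda_L>0$ and on a line with $\lambda_L<0$.  A component of $F_c$
meets the lines with $\lambda_L\neq0$ only in base points.

\begin{lem} \label{lem:balanced}
If $f$ has a special value, then $\sum_{L\ni p}\lambda_L=0$ at every
base point $p$.  Consequently, $f$ extends to a morphism from the
blow-up of $\PP^2$ at the base points to $\PP^1$, and its restriction
$f_p$ to the exceptional curve $E_p$ is a constant multiple of the
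non-constant function $\prod_{L\ni p}\ell_L^{\lambda_L}$.
\end{lem}

\begin{proof}
Suppose that the sum $\lambda_p$ is non-zero.  Inverting $f$ if
necessary, we may assume that it is positive.  Choose $L\ni p$ with
$\lambda_L<0$, and affine coordinates centered at $p$ with
$L=\{y=0\}$.  In the chart $y=xs$ of the blow-up, $f$ is a unit times
$x^{\lambda_p}s^{\lambda_L}$.  So for every $c\in\C^*$, the curve
$f=c$ has a reduced branch through $x=s=0$ which is not contained in
$xs=0$.  This branch does not lie on a line, so $c$ is not special.
\end{proof}

\begin{lem} \label{lem:net}
Suppose that no point lies on four lines of $\A$, and that the pencil
$f$ has a special value $c$.  Then $T_f=T_\N$ for a $3$-net $\N$ in
$\A$.
\end{lem}

\begin{proof}
Suppose first that $F_c$ contains no line of $\A$, so that $F_c$ is
divisible by $\mu_c\ge2$.  At a base point $p$, the form $df_p/f_p$
has at most three poles, hence at most one zero.  As all preimages of
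$c$ under $f_p$ are multiple, there are three poles, $f_p$ has degree
two, and $\mu_c=2$.  Thus the weights $\lambda_L$ at each base point
are $\pm(2,-1,-1)$.  Any two lines of opposite signs meet in a base
point, so all lines of one sign have $|\lambda_L|=2$.  Then two fibers
of $f$ are double curves.  Hence a M\"obius transform of $f$ is a
square, and the general fiber is disconnected, a contradiction.

So $F_c$ contains a line of $\A$.  It meets any line $L$ with
$\lambda_L\ne0$ in a base point $p$, through which there passes just
one more line.  Then $f_p$ is a power map of degree $|\lambda_L|$.
Each of the $|\lambda_L|$ simple preimages of $c$ lies on a component
of $F_c$ with coefficient one, which is a line of $\A$ through $p$.
Hence $|\lambda_L|=1$.  By Lemma \ref{lem:balanced}, every $f_p$ now
has degree one.  It follows that all fibers are reduced, that
$\Theta=\{0,c,\infty\}$, and that the lines in these three fibers form
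a $3$-net $\N$ with $T_f=T_\N$.
\end{proof}

\section{Minimal Pairs} \label{sec:minimal}

Call $(\B,\b{t})$ a \emph{minimal pair} if $\b{t}\neq\b{1}$ is a
torsion point of $\Sigma_1(\B)$ which lies in $\Sigma_1(\B')$ for no
proper subarrangement $\B'$.  Call a point \emph{rich} if it lies on
at least three lines of $\B$.  We prove the following two statements.

\begin{prop} \label{prop:dense}
Let $(\B,\b{t})$ be a minimal pair with $|\B|=n$, and with no point on
more than $m$ lines.
\begin{enumerate}
\item[(a)] Each line of $\B$ contains at least $n/(2m^3)$ rich points.
\item[(b)] If $\B=\B_1\sqcup\B_2$, where $|\B_1|=n_1\le|\B_2|=n_2$,
then at least $n_1^2/m^4$ rich points lie on lines of both parts.
\end{enumerate}
\end{prop}

\begin{prop} \label{prop:triple}
If $(\B,\b{t})$ is a minimal pair and no point lies on four lines,
then $\b{t}\in T_\N$ for a $3$-net $\N$ in $\B$.
\end{prop}

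Write $M=M(\B)$ and $\B=\R\sqcup\U$, where $\R$ consists of the lines
with $t_L\neq1$.  Let $N$ be the order of $\b{t}$, and let
$\widetilde M\to M$ be the associated cyclic cover.  Then
$H^1(M;\LL_{\b{t}})$ is the eigenspace $H^1(\widetilde M)_\chi$ of a
faithful character $\chi$ of the deck group.  Here and below,
coefficients are complex unless indicated otherwise.

Let $\widehat Y$ be the blow-up of $\PP^2$ at the rich points which
lie on a line of $\R$, and let $X_0$ be the normalization of
$\widehat Y$ in $\widetilde M$.  The branch divisor has normal
crossings, so $X_0$ has only cyclic quotient singularities.  If $X$ is
its minimal resolution, then $H^1(X)=H^1(X_0)$.  By duality, there is
an exact residue sequence
\begin{equation} \label{eq:residue}
0\to H^1(X_0)\to H^1(\widetilde M)\to\bigoplus_C\C\cdot C\to H_2(X_0),
\end{equation}
where $C$ runs through the components of $X_0\setminus\widetilde M$.
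If $C$ lies over a line of $\R$ or over an exceptional curve, it is
preserved by the deck transformation given by the meridian of some
line of $\R$.  So the $\chi$-eigenspace of the third term involves
only components over lines of $\U$.

We will also use the modular bound of \cite[Thm.~11.3]{PS1}.  Suppose
that $N$ is prime and $t_L=\exp(2\pi\ii\,\nu_L/N)$.  The bound states
that $\dim H^1(M;\LL_{\b{t}})$ is at most the dimension of the first
cohomology of the Orlik-Solomon algebra over $\F_N$, with differential
$\nu\wedge{}$.  Explicitly, since $\b{t}\in\Sigma_1(\B)$, there is a
vector $\tau\in\F_N^\B$, not a multiple of $\nu$, such that
\begin{equation} \label{eq:modular}
\nu_p\tau_L=\tau_p\nu_L\quad\text{for all }p\in L,\qquad\text{where }
\nu_p=\sum_{L\ni p}\nu_L,\quad\tau_p=\sum_{L\ni p}\tau_L.
\end{equation}

We distinguish two cases.  The intersection argument in the first is
that underlying Artal's twisted intersection form \cite{AB}.

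\begin{proof}[Proof of Propositions \ref{prop:dense} and
\ref{prop:triple} when $\U\neq\emptyset$]
Let $L\in\U$.  By minimality, deleting $L$ kills the first cohomology.
By the exact sequence of the triple \cite{Co}, the local system
induced on the punctured line $L$ is therefore trivial.  So the
product of the monodromies at any point of $L$ is $1$, and
\begin{equation} \label{eq:closed}
\text{a point on lines of both $\U$ and $\R$ lies on at least two
lines of $\R$.}
\end{equation}
Moreover, $X_0\to\widehat Y$ is \'etale over the strict transform of
$L$.  This curve has self-intersection $1-k_L$, where $k_L\ge|\R|/m$
is the number of points in which $L$ meets the lines of $\R$.

Let $Z=\sum r_CC$ be the residue of a non-zero class in
$H^1(\widetilde M)_\chi$.  Then $Z\neq0$, for otherwise the class
would extend to $X_0$ and survive the deletion of a line of $\U$.
Choose $C$ with $|r_C|$ maximal, say over $L$.  Then $C^2=1-k_L$, and
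the other components of $Z$ have total intersection at most $|\U|-1$
with $C$.  Since $Z\cdot C=0$ by \eqref{eq:residue}, we obtain
\begin{equation} \label{eq:kL}
k_L\le|\U|\quad\text{for some }L\in\U.
\end{equation}
Hence $|\R|\le m|\U|$.  A line of $\R$ meets the lines of $\U$ in at
least $|\U|/m$ points, each on a further line of $\R$, so also
$|\U|\le m|\R|$.  Thus $\R$ and $\U$ each have at least $n/(m+1)$
lines, and (a) follows from \eqref{eq:closed}.

For (b), count the pairs in $\R\times\U$ with one line in each of
$\B_1$, $\B_2$.  If $\B_2$ contains at least half of $\R$ and at least
half of $\U$, there are at least $n_1n/(2m+2)$ such pairs.  Otherwise,
$\B_2$ contains at least half of one of these sets and $\B_1$ at least
half of the other, and there are at least $n^2/(2m+2)^2$ pairs.  In
both cases there are at least $n_1^2/(m+1)^2$.  Each pair meets in a
rich point, and a point accounts for at most $m^2/4$ pairs.  This
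gives (b).

Now suppose that no point lies on four lines.  By \eqref{eq:closed},
each line of $\U$ defines a perfect matching of $\R$ in which matched
lines have inverse monodromies.  These matchings are disjoint.  Their
union is a regular graph on $\R$ of degree $|\U|$, and
$|\U|\ge|\R|/2$ by \eqref{eq:kL}.  So the graph is connected, and the
monodromies on $\R$ are $u^{\pm1}$ for some $u\neq1$.  If $u\neq-1$,
the graph is bipartite, hence complete bipartite.  Its two parts and
$\U$ form a net whose torus contains $\b{t}$.

If $u=-1$, take $\tau$ as in \eqref{eq:modular}, with $N=2$.  When
lines $L',L''\in\R$ meet on a line $L\in\U$, we have
$\tau_L=\tau_{L'}+\tau_{L''}$.  When they meet elsewhere,
$\tau_{L'}=\tau_{L''}$.  Since $\tau$ is not a multiple of $\nu$, it
is not constant on $\R$.  The two level sets of $\tau$ in $\R$ and the
set $\{L\in\U\mid\tau_L=1\}$ form the required net.
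\end{proof}

In the second case, the inequality \eqref{eq:hodge} below is the Hodge
index criterion of \cite{XYZ}, where it is proved for the characters
of the Milnor fiber.  The estimate along a single line which follows
it is an instance of the Camacho-Sad formula.

\begin{proof}[Proof of Propositions \ref{prop:dense} and
\ref{prop:triple} when $\U=\emptyset$]
By \eqref{eq:residue}, we have $H^1(X)_\chi\neq0$.  Replacing $\b{t}$
by its inverse if necessary, we obtain a non-zero holomorphic
$1$-form $\alpha$ on $X$ which, as a multivalued form on $M$, has
monodromy $t_L=\exp(2\pi\ii\,a_L)$ about $L$.  Here $0<a_L<1$.  The
form $\alpha$ restricts to zero on any curve fixed pointwise by a
non-trivial deck transformation.  In particular, it restricts to zero
on the curves over the lines of $\B$.

The class of $\ii\,\alpha\wedge\bar\alpha$ in $H^2(X_0;\RR)$ is
invariant, so it comes from a class $\eta\in H^2(\widehat Y;\RR)$.  We
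have $\eta^2=0$.  For an irreducible curve $C\subset\widehat Y$ we
have $\eta\cdot C\ge0$, with equality if and only if $\alpha$
restricts to zero on the curves over $C$.  In particular,
$\eta\cdot H>0$ for the class $H$ of a general line.  Let $S$ be the
set of rich points $p$ with $\eta\cdot E_p>0$, and let $Y$ be the
blow-up of $\PP^2$ at $S$.  Then $\eta$ comes from $Y$, and is
orthogonal to the strict transforms $\widetilde L\subset Y$ of the
lines of $\B$.  So the number $k_L$ of points of $S$ on $L$ is
positive.  By the Hodge index theorem, the intersection form is
negative semi-definite on $\eta^\perp$.  That is,
\begin{equation} \label{eq:hodge}
\Bigl(\sum_Lx_L\Bigr)^2\le\sum_{p\in S}\Bigl(\sum_{L\ni p}x_L\Bigr)^2
\qquad\text{for all }x\in\RR^\B.
\end{equation}

To prove (b), we may assume $n_1>0$.  Take $x_L=1/n_i$ for
$L\in\B_i$, and let $m_p\geq3$ be the number of lines through $p$.
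Since $m_p^2\le\frac32m_p(m_p-1)$, the points all of whose lines
belong to $\B_i$ contribute at most $3/2$ to the right side of
\eqref{eq:hodge}.  The left side is $4$, and each other point
contributes at most $m^2/n_1^2$.  So there are at least $n_1^2/m^2$
other points.

We turn to (a).  Near a general point of a line $L=\{z=0\}$, we may
write $\alpha=d(z^{\kappa_L}g)$, where $g$ is a unit and
$\kappa_L\in a_L+\Z_{\ge0}$.  Let $p\in S$.  The cover is unramified
along $E_p$, so $\sum_{L\ni p}a_L$ is a positive integer.  The
restriction of $\alpha$ to $E_p$ is a non-zero multivalued form.  It
has order at least $\kappa_L-1$ at $E_p\cap\widetilde L$, and is
holomorphic elsewhere.  As its orders sum to $-2$,
\begin{equation} \label{eq:local}
1\le\sum_{L\ni p}a_L\le\sum_{L\ni p}\kappa_L\le m_p-2.
\end{equation}
In particular, $\kappa_L\le m$ for every $L$.  Put $\sigma=\sum a_L$.
From \eqref{eq:hodge} with $x_L=1$, and from \eqref{eq:local}, we get
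\[
n^2/m^2\le|S|\le\sum_La_Lk_L\le\sigma n,
\]
so $\sigma\ge n/m^2$.

Fix $L$, and let $K$ be the preimage of $\widetilde L$ in $X$.  Each
component of $K$ lies over $L$, or lies over $E_p$ with $p\notin S$,
or is rational.  So $\alpha$ restricts to zero on each component.  By
\cite[Prop.~8.2.7]{De}, its class in $H^1(K)$ is zero.  Hence, near
$K$, we have $\alpha=d\Phi$ for a unique holomorphic function $\Phi$
vanishing on $K$.  By uniqueness, $\Phi$ is an eigenfunction of the
deck group, and $\Phi^N$ descends to a holomorphic function on a
neighborhood of $\widetilde L$ in $Y$.  This function vanishes to
order $N\kappa_L$ along $\widetilde L$, and to order $N\kappa_{L'}$
along each other $\widetilde L'$ which meets $\widetilde L$.  Its
divisor has intersection number zero with $\widetilde L$.  Since
$\widetilde L^2=1-k_L$, summing over these $L'$ gives
\[
\sum a_{L'}\le\sum\kappa_{L'}\le\kappa_L(k_L-1)\le mk_L.
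\]
The remaining lines pass through points of $S\cap L$, so there are at
most $mk_L$ of them.  Therefore $\sigma\le2mk_L$, which proves (a).

Now suppose that no point lies on four lines, and put $w_L=1-3a_L$.
By \eqref{eq:local}, $\sum_{L\ni p}w_L=0$ for all $p\in S$.  So the
class of $\sum w_L\widetilde L$ is a multiple of $H$.  Being
orthogonal to $\eta$, it is zero.

If $w=0$, apply \eqref{eq:modular} with $N=3$ and all $\nu_L=1$.  The
vector $\tau$ is non-constant.  Its values agree at each double point,
and sum to zero at each triple point.  Its level sets thus form a net
whose torus contains $\b{t}$, as in \cite{PS2}.

If $w\neq0$, write $N\sum w_L\widetilde L=D_+-D_-$, with $D_\pm$
effective and without common components.  These divisors are linearly
equivalent, and $0\le D_+\cdot D_-=D_+^2\le0$.  So they are fibers of
a morphism $Y\to\PP^1$, whose Stein factorization gives a pencil $f$
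on $\B$.  Since $\eta$ is orthogonal to the fibers, $\alpha=h\,df$ for
a multivalued meromorphic function $h$.  As $\alpha$ is closed, $h$ is
locally constant along the fibers.  Thus $\LL_{\b{t}}$ is trivial on a
general fiber, and $\b{t}\in T_f$.

Suppose that $f$ has no special value.  Then $\b{t}$ is the monodromy
of $f^e$ for some $e\in\mathbb Q\setminus\Z$, and
$\alpha=f^eR(f)\,df$ with $R$ rational.  Since $\alpha$ is holomorphic
on $M$, the function $R$ is a Laurent polynomial.  But then $\alpha$
is exact on $\widetilde M$, contrary to \eqref{eq:residue}.  So $f$
has a special value, and Lemma \ref{lem:net} applies.
\end{proof}

\section{Cubics} \label{sec:cubics}

We now pass to the dual plane, where we use two results from
combinatorial geometry.

\begin{thm}[\cite{CT}] \label{thm:triples}
For all $\delta>0$ and $m$ there is $c>0$ with the following property.
Let $P$ be a set of $n$ points in $\RR^2$, at most $m$ on any line,
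and consider a family of at least $\delta n^2$ collinear triples in
$P$, lying on distinct lines.  Then at least $cn^2$ of these triples
are contained in one irreducible cubic.
\end{thm}

\begin{thm}[{\cite[Thm.~1.1]{FPSSZ}}] \label{thm:semialg}
Consider a bipartite graph whose parts are sets of at most $v$ points
in $\RR^2$, with adjacency given by a semi-algebraic relation of
bounded complexity.  If the graph contains no $K_{k,k}$, then it has
$O(v^{4/3})$ edges, the constant depending only on $k$ and the
complexity.
\end{thm}

The counting device in the following proof is modeled on the
sum-product argument of Elekes \cite{El}.

\begin{prop} \label{prop:cubic}
For each $m$ there is $n_0$ with the following property.  Let
$(\B,\b{t})$ be a minimal pair, where $\B$ is real, has more than
$n_0$ lines, and has no point on more than $m$ lines.  Then the points
dual to the lines of $\B$ lie on an irreducible cubic.
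\end{prop}

\begin{proof}
Suppose that there is a sequence of counterexamples with
$n=|\B|\to\infty$.  Let $P$ be the dual set of points, which we may
place in $\RR^2$.  Call a line rich if it contains at least three
points of $P$.  By Proposition \ref{prop:dense}(a), there are at least
$n^2/(2m^4)$ rich lines.  Choosing a triple on each, we find from
Theorem \ref{thm:triples} an irreducible cubic $\Gamma$ for which
$P_1=P\cap\Gamma$ contains a fixed positive proportion of $P$.  For
$n$ large, $\Gamma$ is real and absolutely irreducible.  Put
$P_2=P\setminus P_1$.

We first show that $|P_2|=o(n)$.  If not, then by Proposition
\ref{prop:dense}(b), along a subsequence there are at least
$\delta n^2$ rich lines meeting both $P_1$ and $P_2$, for some
$\delta>0$.  On each of them choose a triple which meets both sets.
By Theorem \ref{thm:triples}, at least $cn^2$ of these triples lie on
an irreducible cubic $\Gamma'$.  A point belongs to at most $n$ of the
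triples, so $\Gamma'$ contains at least $cn$ points of $P_1$.  Hence
$\Gamma'=\Gamma$ for $n$ large.  This is impossible, as $\Gamma'$
meets $P_2$.

Let $G$ be the smooth locus of $\Gamma$, with its group law, the
origin being a real flex.  Put $P_0=P\cap G$ and $c_1=1/(4m^3)$.
Since $|P\setminus P_0|=o(n)$, Proposition \ref{prop:dense}(a) shows
that each point of $P$ lies on at least $c_1n$ lines containing two
further points of $P_0$.  In particular, for each $x\in P_0$ there are
at least $c_1n$ pairs $(u,v)\in P_0^2$ with $x+u+v=0$.

By assumption, there is a point $q\in P_2$.  The pairs of distinct
points of $G$ collinear with $q$ form a curve in $G\times G$, of
degree two over each factor.  Some irreducible component $Q$ of its
closure contains at least $c_1n/2$ points of $P_0^2$.  For $n$ large,
$Q$ is real, since otherwise it would meet its conjugate in a bounded
number of points.  Form a bipartite graph on two copies of $P_0^2$ by
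joining $(u,u')$ to $(v,v')$ when
\[
(-u-v,\,-u'-v')\in Q.
\]
This graph has at least $c_1^3n^3/2$ edges.

Suppose that only finitely many translations of $G\times G$ preserve
$Q$.  All the data have bounded complexity, so the number of these
translations is bounded, as is the number of points common to two
distinct translates of $Q$.  The graph then contains no $K_{k,k}$, for
some $k$ independent of $n$.  Embed the real points of $G$ in $\RR$ by
a semi-algebraic injection of bounded complexity.  By Theorem
\ref{thm:semialg}, there are $O(n^{8/3})$ edges, a contradiction.

So $Q$ is a coset of a one-dimensional subgroup of $G\times G$.  The
two pull-backs to $Q$ of a real invariant differential $\omega$ on $G$
therefore have a constant ratio, which is real.  Since $q\notin\Gamma$,
there are real affine coordinates in which the lines through $q$ are
vertical and $\Gamma$ has equation
\[
y^3+A(x)y+B(x)=0.
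\]
We may take $\omega=dx/(3y^2+A)$.  Let $y_1,y_2,y_3$ be the roots,
numbered locally so that the first two parametrize $Q$.  The ratio in
question is $-(y_1-y_3)/(y_2-y_3)$.  As $y_1+y_2+y_3=0$, we get
$y_i=b_i\theta(x)$ for a function $\theta$ and real constants $b_i$
with sum zero, not all zero.  Then
\[
A=-\tfrac12(b_1^2+b_2^2+b_3^2)\,\theta^2\neq0,\qquad
B=-b_1b_2b_3\,\theta^3.
\]
Either $B=0$, or $\theta$ is a constant multiple of $B/A$.  In both
cases, the equation has a root in $\C(x)$.  This contradicts the
irreducibility of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $n_0(m)\ge2$ as in Proposition \ref{prop:cubic}.  The right side
of the asserted equality is a closed subset of $\Sigma_1(\A)$, which
contains $\b{1}$ if $\Sigma_1(\A)$ does.  By Theorem
\ref{thm:structure}, torsion points are dense in $\Sigma_1(\A)$.  So
it suffices to consider a torsion point $\b{t}\neq\b{1}$ of
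$\Sigma_1(\A)$.  Choose $\B\subset\A$ so that $(\B,\b{t})$ is a
minimal pair.  If $|\B|>n_0(m)$, then $\B$ is dual to a subset of an
irreducible cubic, so no four of its lines are concurrent.  By
Proposition \ref{prop:triple}, $\b{t}$ lies in the torus of a $3$-net.
\end{proof}

\section{Translated Tori} \label{sec:tori}

To prove Theorem \ref{thm:order}, we show that a fiber of high
multiplicity forces more inflection than a real curve can have.
Counting inflections to restrict pencils is an idea of Pereira and
Yuzvinsky \cite{PY}, who used it to bound the number of completely
reducible fibers.

Let $C$ be an irreducible plane curve of degree $d\ge2$, class $d^*$,
and geometric genus $g$.  A branch $\beta$ of $C$ has multiplicity
$o_\beta$, and meets its tangent line with multiplicity
$o_\beta+o_\beta^*$.  The Pl\"ucker formulas read
\begin{equation} \label{eq:plucker}
d^*=2d+2g-2-\sum_\beta(o_\beta-1),\qquad
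\sum_\beta(2o_\beta+o^*_\beta-3)=3(d+2g-2).
\end{equation}
If $C$ is real, put $\epsilon_\beta=1$ when $\beta$ is invariant under
conjugation, and $\epsilon_\beta=0$ otherwise.  Klein's formula, in
the general form due to Schuh, see \cite[6.D]{Vi}, states that
\begin{equation} \label{eq:klein}
d^*-d=\sum_{\beta\text{ with real tangent}}(o^*_\beta-\epsilon_\beta)
-\sum_{\beta\text{ with real center}}(o_\beta-\epsilon_\beta).
\end{equation}

For the rest of the proof, let $\A$ be real, and let
$f=\prod\ell_L^{\lambda_L}$ be a pencil, with the forms $\ell_L$ real.
Suppose that $f$ has a multiple fiber $F_c$ with $\mu=\mu_c\ge3$.  We
use a tilde for strict transforms in the blow-up of Lemma
\ref{lem:balanced}.

\begin{lem} \label{lem:real}
All components of $F_c$ are real, and at least one is not a line.
\end{lem}

\begin{proof}
Suppose that a component $C$ differs from its conjugate $\overline C$.
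The base points are real, so the two strict transforms have the same
class, and $\widetilde C^2\ge0$.  By Zariski's lemma, $F_c=\mu C$.
Then $F_{\bar c}=\mu\overline C$, so $(f-c)/(f-\bar c)$ is a $\mu$-th
power.  This contradicts the connectedness of the general fiber.

Now suppose that all components are lines.  One of them, $H$, has
coefficient $k\ge3$.  Let $r$ be the number of base points on $H$.  If
$r=1$, then $f$ factors through projection from a point.  Having
connected general fiber, it then has no multiple fiber.  So $r\ge2$.

Choose real affine coordinates $(x,z)$ with $H=\{z=0\}$, so that the
point at infinity of $H$ is neither a base point nor on another
component of $F_c$.  Let $x=p_1,\dots,p_r$ be the base points on $H$.
Each line with $\lambda_L\neq0$ has an equation $x-p_j-b_Lz=0$.  By
Lemma \ref{lem:balanced},
\[
\log\frac fc=\sum_{j=1}^r\sum_{L\ni p_j}\lambda_L
\log\Bigl(1-\frac{b_Lz}{x-p_j}\Bigr)=z^k\varphi(x)+O(z^{k+1}),\qquad
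\varphi=\sum_{j=1}^r\frac{c_j}{(x-p_j)^k},
\]
with $c_j$ real.  Since $\widetilde H$ is the only component of the
fiber through its point on $E_{p_j}$, the function $f_{p_j}-c$ has
order exactly $k$ there.  So $c_j\ne0$.  The zeros of $\varphi$ are
points where $H$ meets other components of $F_c$, so they are real.
By the choice of the point at infinity, $\sum c_j\neq0$.  Thus
$\varphi$ has $k(r-1)$ real zeros, counted with multiplicity.

Put $e=k-2\geq1$, and consider the real rational curve
$y=\sum c_j(x-p_j)^{-e}$, of degree $d=er+1$.  Its branch at $x=p_j$
has $(o,o^*)=(e,1)$, and its branch at $x=\infty$ has
$(o,o^*)=(1,e)$.  All other branches have $o=1$, and $o^*-1$ is the
order of vanishing of $y''$, a constant multiple of $\varphi$.  By
\eqref{eq:plucker}, $d^*-d=r-1$.  Every branch with real center is
real, so \eqref{eq:klein} gives
\[
r-1\ge k(r-1)+(e-1)-r(e-1)=3(r-1),
\]
contrary to $r\ge2$.
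\end{proof}

Now set $k=\mu$ if $F_c$ is the only multiple fiber of $f$, and
$k=3\mu/2$ otherwise.

\begin{lem} \label{lem:flex}
Let $\beta$ be a branch, centered at a base point $p$, of a component
of $F_c$ which is not a line.  Then $o^*_\beta\ge(k-1)o_\beta$.  If
the tangent to $\beta$ is not real, then $o^*_\beta\ge2(k-1)o_\beta$.
\end{lem}

\begin{proof}
Take affine coordinates centered at $p$, with $\beta$ tangent to
$y=0$, and put $y=xs$.  By Lemma \ref{lem:balanced}, near $x=s=0$ we
have
\[
\log(f/c)=\psi(s)+v(x,xs),
\]
where $v(x,y)$ is holomorphic at $p$ and $v(p)=0$.  Let $j$ be the
order of $v$ at $p$, and let $n_p$ be the sum of the multiplicities at
$p$ of the non-linear components of $F_c$.  We claim that
\begin{equation} \label{eq:order}
j\ge(k-1)n_p.
\end{equation}

Let $\partial=x\partial_x+y\partial_y$.  The function
$\partial f/f=\partial v$ is holomorphic at $p$, of order $j$.  Along
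a component of a fiber $F_{c'}$ with coefficient $e$, it vanishes to
order at least $e-1$, and to order at least $e$ if the component is a
line through $p$.  So $F_c$ contributes at least $(\mu-1)n_p$ to $j$.
A second multiple fiber contributes at least half of its multiplicity
at $p$.  That multiplicity is $\deg f_p\ge\mu n_p$, which proves
\eqref{eq:order}.

Consider the branches at $p$ of non-linear components of $F_c$ which
are tangent to $y=0$.  Along each, $s$ has order $o^*/o$ in $x$.  Let
$b/a$, in lowest terms, be the least of these ratios.  The terms of
$\log(f/c)$ on the corresponding edge of its Newton polygon are, up to
a constant factor,
\[
s^l\prod_{i=1}^{\nu}(s^a-c_ix^b)^{e_i},
\]
with $\nu\geq1$, $e_i\ge1$, and the $c_i$ distinct and non-zero.  Each
factor accounts for a branch whose multiplicity is divisible by $a$,
so $n_p\ge a\nu$.  If the tangent is not real, the conjugate branches
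also count, by Lemma \ref{lem:real}, and $n_p\ge2a\nu$.

The logarithmic derivative of $\prod(1-c_iX)^{e_i}$ vanishes to order
at most $\nu-1$ at $X=0$.  So this polynomial has a non-zero
coefficient in some degree $h$ with $1\le h\le\nu$.  Thus $v(x,xs)$
contains a monomial of degree $bh$ in $x$, and $j\le bh\le b\nu$.
With \eqref{eq:order}, this gives $b/a\ge k-1$, and $b/a\ge2(k-1)$ if
the tangent is not real.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Keep the above notation.  By Lemma \ref{lem:real}, $F_c$ has a real
component $C$ of degree $d\ge2$.  Let $s_1$ and $s_2$ be the sums of
the multiplicities of its branches at base points with real and
non-real tangent, respectively, and put $s=s_1+s_2$.  Let $\Delta$ be
the sum of the delta invariants of the singular points of
$\widetilde C$.  Since $\widetilde C^2\le0$, the adjunction formula
gives
\[
d+2g-2+2\Delta\le s-2d.
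\]
Every term in the second formula of \eqref{eq:plucker} is
non-negative.  By Lemma \ref{lem:flex}, that formula yields
\begin{equation} \label{eq:first}
(k-2)s_1+(2k-3)s_2\le3(s-2d).
\end{equation}

The branches at base points contribute at least $(k-2)s_1-s_2$ to the
right side of \eqref{eq:klein}.  Any other real point of $C$, of
multiplicity $e$, contributes at most $e(e-1)$ to the second sum
there, and this is at most twice its delta invariant.  Since
$d^*-d\le d+2g-2$ by \eqref{eq:plucker}, we obtain
\begin{equation} \label{eq:second}
(k-2)s_1-s_2\le s-2d.
\end{equation}

Adding \eqref{eq:first} and \eqref{eq:second} gives $(k-4)s\le-4d$,
so $k<4$.  Hence $\mu=3$, and $F_c$ is the only multiple fiber.
Furthermore, \eqref{eq:second} now shows that $s_2>0$.  So at some
base point $p$, the form $df_p/f_p$ has two conjugate zeros, each of
order at least two.  It then has at least six poles, and $p$ lies on
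at least six lines.

Thus, for any pencil $f$ on a real arrangement, the group of
components of $T_f$ is either an elementary abelian $2$-group or
$\Z/3$, and the latter requires a point on at least six lines.  The
result follows from Theorem \ref{thm:structure}.
\end{proof}

Finally, we record what Theorem \ref{thm:main} says about the
questions of \cite{Su,Co}.

\begin{cor}
Fix $m\geq3$, and consider real line arrangements with no point on
more than $m$ lines.
\begin{enumerate}
\item[(i)] If $|\A|>n_0(m)$, the essential components of
$\Sigma_1(\A)$ are precisely the tori of the $3$-net structures on
$\A$.  In particular, they are determined by the intersection lattice.
\item[(ii)] The orders of all components of $\Sigma_1(\A)$, isolated
points included, are bounded in terms of $m$.
\item[(iii)] If a lattice isomorphism between two such arrangements
does not preserve $\Sigma_1$, then neither does its restriction to
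some subarrangement of at most $n_0(m)$ lines.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (iii) are immediate from Theorem \ref{thm:main}, since
nets are determined by the lattice.  For (ii), a component which does
not contain $\b{1}$ is a component of $\Sigma_1(\B)$ for some $\B$
with at most $n_0(m)$ lines.  The complements of these arrangements
form finitely many semi-algebraic families, so they have finitely many
homeomorphism types.
\end{proof}

\end{document}
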